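\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
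\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sesh}{\mathbb{S}}
\newcommand{\BlX}{\widetilde{X}}
\newcommand{\NR}[1]{N^1_\RR(#1)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\title{Higher Seshadri Regions and Multigraded Regularity\\ up to Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any projective variety, we show that the multigraded regularity of the $p$th power of an ideal sheaf lies between $p$ times its Seshadri region and a translate of that region by a class independent of $p$. We then determine the asymptotics of regularity above each cohomological degree $q$. In characteristic zero the scaled regions converge to a slice of the closed $q$-ample cone. In positive characteristic they need not converge, and they are governed instead by a region that is self-similar under Frobenius.
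\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

High powers of an ideal sheaf are simpler than one might expect, because their cohomology is the cohomology of line bundles on a single blowup. Cutkosky, Ein, and Lazarsfeld used this to show that on projective space $\reg(\cI^p)/p$ tends to the reciprocal of a Seshadri constant \cite{CEL01}. When the Picard rank is larger, regularity is a region rather than a number \cite{MS04}, and Bruce, Cranton Heller, Sayrafi, and Seceleanu found the corresponding limit \cite{BCHSS25}. If $\pi\colon\BlX\to X$ is the blowup along $\cI$ with exceptional divisor $E$, their \emph{Seshadri region} is
\[
\sesh(\cI)\coloneqq\left\{\xi\in\NR X\;\middle|\;\pi^*\xi-E\text{ is nef}\right\}.
\]
Their main theorem states that on a smooth projective toric variety
\begin{equation}\label{eq:source}
\lim_{p\to\infty}\frac{\reg_\RR(\cI^p)}{p}=\sesh(\cI)
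\end{equation}
in the sense of Painlev\'e--Kuratowski, where $\reg_\RR=\reg+\Nef_\RR(X)$.

This limit carries no rate, and it compares the two unbounded regions only on bounded sets. It also treats all cohomological degrees together. We address each of these points, over an algebraically closed field $\KK$ and without assuming that $X$ is smooth or toric. The definition of regularity in this generality is recalled in Definition~\ref{def:reg}.

\begin{theoremalpha}\label{thm:A}
Let $X$ be a projective variety and $\cI\subseteq\cO_X$ a nonzero ideal sheaf. There is a divisor $B$ such that for all $p\geq1$
\[
p\,\sesh(\cI)+B\;\subseteq\;\reg_\RR(\cI^p)\;\subseteq\;p\,\sesh(\cI).
\]
In particular, \eqref{eq:source} holds in the Hausdorff distance, with error $O(1/p)$.
\end{theoremalpha}

The rate $1/p$ is optimal, and $B$ must depend on $\cI$ (Example~\ref{ex:sharp}). For $X=\PP^n$ a bounded error was obtained by Niu \cite[Theorem~2.4]{Niu11}. For ideals in the Cox ring of a toric variety, \cite{BCHS22} gives inner and outer bounds that move linearly with $p$, in general at different speeds. Like the arguments of \cite{CEL01,Niu11,BCHSS25}, our proof rests on Fujita vanishing. We apply it to one ample divisor on $\BlX$ for the whole region, rather than to a different divisor for each point of $\sesh(\cI)$.

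Outside the Seshadri region some cohomology survives, and it is natural to ask in which degrees. Let $\reg^q(\cF)$ be the region obtained by imposing the conditions of regularity only on the groups $H^i$ with $i>q$, so that $\reg=\reg^0\subseteq\reg^1\subseteq\cdots$. To describe these regions we need a replacement for the nef cone. For $k\geq1$ put
\[
w_k\coloneqq k\quad\text{if }\operatorname{char}\KK=0,\qquad w_k\coloneqq\ell^k\quad\text{if }\operatorname{char}\KK=\ell>0.
\]
On a projective variety $Y$, consider the divisors $L$ such that for every coherent sheaf $\cG$
\begin{equation}\label{eq:qample}
H^i(Y,\cG(w_kL))=0\quad\text{for all $i>q$ and all $k\gg0$}.
\end{equation}
In characteristic zero these are the $q$-ample divisors studied in \cite{Tot13}. In positive characteristic the condition is a bound on Arapura's Frobenius amplitude \cite{Ara04}. Let $\Omega_q(Y)\subseteq\NR Y$ be the closure of the set of classes $L/w_j$ with $L$ as in \eqref{eq:qample} and $j\geq1$. We define the \emph{higher Seshadri regions} by
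\[
\sesh_q(\cI;t)\coloneqq\left\{\xi\in\NR X\;\middle|\;\pi^*\xi-tE\in\Omega_q(\BlX)\right\}.
\]
The set $\Omega_0$ is the nef cone, so $\sesh_0(\cI;t)=t\,\sesh(\cI)$ for $t>0$.

\begin{theoremalpha}\label{thm:B}
Let $X$ be a projective variety of dimension $n$ in characteristic zero and $\cI$ a nonzero ideal sheaf. For every $0\leq q<n$, in the sense of Painlev\'e--Kuratowski,
\[
\lim_{p\to\infty}\frac{\reg^q_\RR(\cI^p)}{p}=\sesh_q(\cI;1).
\]
\end{theoremalpha}

In characteristic $\ell$ the set $\Omega_q$ is invariant under multiplication by $\ell$, so that $\sesh_q(\cI;\ell t)=\ell\,\sesh_q(\cI;t)$. It need not be a cone, but it still determines the regions $\reg^q$ up to bounded error.

\begin{theoremalpha}\label{thm:C}
Let $X$ be a projective variety of dimension $n$ in characteristic $\ell>0$, let $\cI$ be a nonzero ideal sheaf, and let $0\leq q<n$.
\begin{enumerate}
\item There are an integer $m$ and a divisor $B$ such that for all $p\gg0$
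\[
\sesh_q(\cI;p-m)+B\;\subseteq\;\reg^q_\RR\left(\cI^p\oplus\cdots\oplus\cI^{p+n-1}\right)\;\subseteq\;\sesh_q(\cI;p+m)-B.
\]
\item For all but countably many $t>0$, and every sequence of positive integers with $p_k/\ell^k\to t$,
\[
\lim_{k\to\infty}\frac{\reg^q_\RR(\cI^{p_k})}{p_k}=\frac{\sesh_q(\cI;t)}{t}
\]
in the sense of Painlev\'e--Kuratowski.
\end{enumerate}
\end{theoremalpha}

The dependence on $t$ is already present for a smooth subvariety of projective space. Write $a_i(M)$ for the top nonzero degree of the local cohomology $H^i_\mm(M)$ of a graded module, and $a(M)=a_{\dim M}(M)$ for its $a$-invariant.

\begin{theoremalpha}\label{thm:D}
Let $\operatorname{char}\KK=\ell>0$, and let $I\subseteq S$ be the ideal of $2\times2$ minors of a generic $2\times3$ matrix, with ideal sheaf $\cI$ on $\PP^5$. If $w$ is a power of $\ell$ and $2w-1\leq p\leq\frac52w-1$, then
\[
a(S/I^p)=3w-6\qquad\text{and}\qquad\reg^3_\RR(\cI^p)=[3w-1,\infty).
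\]
Hence every number in $[\frac65,\frac32]$ is a limit point of $a(S/I^p)/p$, and Theorem~\ref{thm:B} fails in every positive characteristic.
\end{theoremalpha}

By contrast, Theorem~\ref{thm:B} implies that in characteristic zero $a(S/I^p)/p$ converges for every homogeneous ideal with $\dim S/I\geq1$ (Remark~\ref{rem:Pn}). For monomial ideals each $a_i(S/I^p)$ is eventually quasi-linear by work of Hoa and Trung \cite{HT10}. The opposite truncations $\max_{i\leq j}\{a_i(I^p)+i\}$ behave differently: they are eventually linear or $-\infty$ in every characteristic \cite[\S2]{HNT26}. Oscillation in positive characteristic has been found for the regularity of symbolic powers \cite{HT26}, whereas Theorem~\ref{thm:D} concerns ordinary powers.

Theorems~\ref{thm:B} and~\ref{thm:C} come from comparing the cohomology of $L$ with that of $\ell L$. In one direction this comparison is due to Arapura and Totaro \cite{Ara06,Tot13}, and the use of many different primes to reach characteristic zero is Totaro's. We reprove what we need from these works. In positive characteristic we also prove the opposite comparison, and then apply Tate's telescoping argument from the theory of canonical heights.

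Two questions remain open for $q>0$. We do not know whether a bounded error holds in characteristic zero. We also do not know whether the outer bound in Theorem~\ref{thm:C}(1) holds for a single power in place of $n$ consecutive ones.

Lastly, Theorems~\ref{thm:A}--\ref{thm:C} hold for the symmetric powers of a vector bundle $\cE$, with $\PP(\cE)$ and $\cO_{\PP(\cE)}(1)$ in place of $\BlX$ and $-E$, and with $n=\dim\PP(\cE)$. This sharpens the parallel theorem for vector bundles in \cite{BCHSS25}. We prove both cases together.

\subsection*{Outline}
\S\ref{sec:background} fixes notation. \S\ref{sec:bounded} proves Theorem~\ref{thm:A}. \S\ref{sec:thresholds} studies the vanishing of cohomology of line bundles above a given degree. \S\ref{sec:higher} applies this to the blowup and proves Theorems~\ref{thm:B} and~\ref{thm:C}. \S\ref{sec:example} proves Theorem~\ref{thm:D}.

\section{Background \& Notation}\label{sec:background}

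Varieties are integral, and divisors are Cartier and taken up to linear equivalence. We use the same letter for a divisor and for its class in $\NR X$. We write $\Nef(X)\subseteq\Pic(X)$ for the nef divisors and $\Nef_\RR(X)\subseteq\NR X$ for the nef cone.

\subsection{Regularity}
Let $X$ be a projective variety of positive dimension. Fix a tuple $\bC=(C_1,\dots,C_e)$ of globally generated divisors whose sum is ample. For $s\in\NN^e$ put $s\cdot\bC=\sum s_jC_j$ and $|s|=\sum s_j$.

\begin{definition}\label{def:reg}
For a coherent sheaf $\cF$ and $q\geq0$, let $\reg^q(\cF)$ be the set of $D\in\Pic(X)$ such that
\[
H^i(X,\cF(D-s\cdot\bC+N))=0\quad\text{for all $i>q$, $|s|=i$, and $N\in\Nef(X)$}.
\]
Put $\reg^q_\RR(\cF)\coloneqq\reg^q(\cF)+\Nef_\RR(X)\subseteq\NR X$. We omit $q$ when it is zero.
\end{definition}

If $X$ is smooth and toric and $\bC$ minimally generates $\Nef(X)$, then $\reg(\cF)$ is the region used in \cite{MS04,BCHSS25}. For other varieties compare \cite{HSS06}. Note that a divisor whose class lies in $\reg^q_\RR(\cF)$ belongs to $\reg^q(\cF)$. Also, if $D\in\reg^q(\cF)$ then $H^i(X,\cF(D+N))=0$ for all $i>q$ and all nef $N$.

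The \emph{lower closed limit} of a sequence of sets $R_k\subseteq\NR X$ consists of the points $\xi$ with $d(\xi,R_k)\to0$. The \emph{upper closed limit} consists of those with $\liminf d(\xi,R_k)=0$. Both are closed. When they agree, their common value is the Painlev\'e--Kuratowski limit.

\subsection{Blowups and Projective Bundles}

\begin{convention}\label{conv}
The data $(\cF_p,\,\pi\colon Y\to X,\,F)$ denote one of the following:
\begin{itemize}
\item $\cF_p=\cI^p$ for a nonzero ideal sheaf $\cI$, with $Y=\BlX$ and $F=-E$;
\item $\cF_p=\Sym^p\cE$ for a nonzero vector bundle $\cE$, with $Y=\PP(\cE)$ and $\cO_Y(F)=\cO_{\PP(\cE)}(1)$.
\end{itemize}
Put $n=\dim Y\geq\dim X$. Fix a very ample divisor $A$ on $X$ such that $H\coloneqq\pi^*A+F$ is very ample. Write
\[
\sesh=\{\xi\mid\pi^*\xi+F\text{ is nef}\},\qquad\sesh_q(t)=\{\xi\mid\pi^*\xi+tF\in\Omega_q(Y)\}.
\]
\end{convention}

In both cases $\pi$ is surjective, $\cO_Y(pF)$ is a quotient of $\pi^*\cF_p$, and $\sesh+\Nef_\RR(X)=\sesh$. Moreover, there is $p_0\geq1$ such that
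\begin{equation}\label{eq:iso}
H^i(X,\cF_p(D))\cong H^i(Y,\cO_Y(\pi^*D+pF))\quad\text{for all $p\geq p_0$, all $i$, and all $D$}.
\end{equation}
See \cite[Lemma~3.3]{CEL01} and \cite[Exercise~III.8.4]{Har77}.

For large $a$ the set $\Nef_\RR(X)\cap(aA-\Nef_\RR(X))$ contains a ball of any prescribed radius. We can therefore fix $a\in\NN$ with the following rounding property:
\begin{equation}\label{eq:round}
\text{for each $\xi\in\NR X$ there is a divisor $D$ with $D-\xi$ and $\xi+aA-D$ nef.}
\end{equation}

We use Fujita's theorem, which is valid in every characteristic.

\begin{theorem}[{\cite{Fuj83}, \cite[Theorem~1.4.35]{Laz04}}]\label{thm:fujita}
Let $\cG$ be a coherent sheaf and $H$ an ample divisor on a projective variety. For $m\gg0$ we have $H^i(\cG(mH+N))=0$ for all $i>0$ and all nef divisors $N$.
\end{theorem}

Finally, if $C$ is globally generated and $V=H^0(\cO(C))$, then for every coherent sheaf $\cG$ there is an exact Koszul complex
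\begin{equation}\label{eq:koszul}
\cdots\to\textstyle\bigwedge^3V\otimes\cG(-2C)\to\bigwedge^2V\otimes\cG(-C)\to V\otimes\cG\to\cG(C)\to0.
\end{equation}

\section{Bounded Error, Global Generation \& Fujita Vanishing}\label{sec:bounded}

Adopt Convention~\ref{conv}. The outer bound in Theorem~\ref{thm:A} is proved in \cite{BCHSS25} for toric varieties. The standard argument (cf.\ \cite[Theorem~2.1]{HSS06}) applies in general.

\begin{lemma}\label{lem:outer}
For all $p\geq1$ we have $\reg_\RR(\cF_p)\subseteq p\,\sesh$.
\end{lemma}

\begin{proof}
Let $D\in\reg(\cF_p)$ and $\cG=\cF_p(D)$. For $N$ nef and $i>0$ we have $H^i(\cG(N-iC_j))=0$. By \eqref{eq:koszul} the map $H^0(\cO(C_j))\otimes H^0(\cG(N))\to H^0(\cG(N+C_j))$ is surjective. Iterating, with $C=\sum C_j$, the map $H^0(\cO(kC))\otimes H^0(\cG)\to H^0(\cG(kC))$ is surjective for all $k\geq0$. Since $\cG(kC)$ is globally generated for $k\gg0$, so is $\cG$. Hence the quotient $\cO_Y(\pi^*D+pF)$ of $\pi^*\cG$ is globally generated, and $D\in p\,\sesh$. Adding a nef class preserves $p\,\sesh$.
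\end{proof}

The Seshadri region need not lie in the nef cone: for an effective divisor $\Delta$ the region of $\cO_X(-\Delta)$ is $\Delta+\Nef_\RR(X)$. It does always lie in a translate.

\begin{lemma}\label{lem:translate}
There is $b\in\NN$ such that $\sesh+bA\subseteq\Nef_\RR(X)$.
\end{lemma}

\begin{proof}
We show that for each subvariety $Z\subseteq X$ there is $b$ with $(\xi+bA)\cdot\Gamma\geq0$ for all $\xi\in\sesh$ and all irreducible curves $\Gamma\subseteq Z$. We use induction on $\dim Z$; for a point there is nothing to prove.

Let $W\subseteq Y$ be the closure of a closed point in the fiber over the generic point of $Z$. Then $W\to Z$ is surjective and generically finite. The coherent sheaf $\pi_*\cO_W(-F)$ is nonzero, so for large $b$ the line bundle $\cO_W(b\pi^*A-F)$ has a nonzero section. Its zero locus $W'$ has dimension less than $\dim Z$. After enlarging $b$, curves in $\pi(W')$ are handled by induction. Any other $\Gamma\subseteq Z$ is the image of an irreducible curve $\Gamma'\subseteq W$ not contained in $W'$, and
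\[
\deg(\Gamma'/\Gamma)\,(\xi+bA)\cdot\Gamma=(\pi^*\xi+F)\cdot\Gamma'+(b\pi^*A-F)\cdot\Gamma'\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:fujita} on $Y$, choose $m\geq p_0$ such that $\cO_Y(mH+N)$ has no higher cohomology for $N$ nef. Take $b$ from Lemma~\ref{lem:translate}. By Theorem~\ref{thm:fujita} on $X$, choose $c\geq m(b+1)$ such that $\cF_p((c-pb)A+N)$ has no higher cohomology for $1\leq p<m$ and $N$ nef.

We claim that $\cF_p(D)$ has no higher cohomology whenever $D\equiv p\xi+cA$ with $\xi\in\sesh$. For $p<m$ this holds because $D-(c-pb)A\equiv p(\xi+bA)$ is nef. For $p\geq m$ we have
\[
\pi^*D+pF-mH\equiv(p-m)(\pi^*\xi+F)+m\,\pi^*(\xi+bA)+(c-mb-m)\,\pi^*A.
\]
All three terms are nef, so the claim follows from \eqref{eq:iso} and the choice of $m$.

Choose $c'$ such that $c'A-s\cdot\bC$ is nef whenever $|s|\leq n$. By the claim, every divisor with class in $p\,\sesh+(c+c')A$ lies in $\reg(\cF_p)$. By \eqref{eq:round}, the inner bound holds with $B=(c+c'+a)A$. The outer bound is Lemma~\ref{lem:outer}. Dividing by $p$ bounds the Hausdorff distance by $|B|/p$.
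\end{proof}

\begin{example}\label{ex:sharp}
Let $\cI\subseteq\cO_{\PP^2}$ be generated by two coprime forms of degree $d\geq2$. Its powers have minimal resolutions
\[
0\to\cO(-dp-d)^{p}\to\cO(-dp)^{p+1}\to\cI^p\to0.
\]
Thus $\reg_\RR(\cI^p)=[dp+d-1,\infty)$ and $\sesh(\cI)=[d,\infty)$. The Hausdorff distance in Theorem~\ref{thm:A} is exactly $(d-1)/p$.
\end{example}

\section{Vanishing Thresholds \& Frobenius}\label{sec:thresholds}

In this section $Y$ is any projective variety of dimension $n\geq1$, and $H$ is a very ample divisor. Here ``$m$-regular'' has its classical meaning with respect to $H$. Fix $r\geq1$ such that $\cO_Y$ is $r$-regular.

\begin{definition}
The \emph{$q$th vanishing threshold} of a coherent sheaf $\cG$ is
\[
\rho_q(\cG)\coloneqq\sup\left\{m\in\ZZ\;\middle|\;H^i(Y,\cG(mH))\neq0\text{ for some }i>q\right\}\in\ZZ\cup\{-\infty\}.
\]
For a divisor $L$ we write $\rho_q(L)=\rho_q(\cO_Y(L))$.
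\end{definition}

We have $\rho_{q+1}\leq\rho_q$ and $\rho_q(\cG(H))=\rho_q(\cG)-1$. If $q<n$ then $\rho_q(L)$ is finite, since $H^n(\cO_Y(L-mH))\neq0$ for $m\gg0$ by duality. Our goal is to approximate $\rho_q$ by a function of the numerical class.

\begin{theorem}\label{thm:sigma}
For $0\leq q<n$ there is a continuous function $\sigma_q\colon\NR Y\to\RR$ with the following properties.
\begin{enumerate}
\item If $L_k$ are divisors with $L_k/w_k\to\xi$, then $\rho_q(L_k)/w_k\to\sigma_q(\xi)$.
\item For $u\in\RR$, nef $\eta$, and $k\geq1$,
\[
\sigma_q(\xi+uH)=\sigma_q(\xi)-u,\qquad\sigma_q(\xi+\eta)\leq\sigma_q(\xi),\qquad\sigma_q(w_k\xi)=w_k\sigma_q(\xi).
\]
\item There is a constant $c_1$ such that $\sigma_q(L)\leq\rho_q(L)+c_1$ for all divisors $L$. In positive characteristic, $|\sigma_q(L)-\rho_q(L)|\leq c_1$ for all $L$.
\item $\Omega_q(Y)=\{\xi\mid\sigma_q(\xi)\leq0\}$.
\end{enumerate}
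\end{theorem}

In characteristic zero this is essentially a reformulation of the main results of \cite{Tot13}. The two-sided estimate in (3) is what gives Theorem~\ref{thm:C}(1).

\subsection{Comparing Thresholds}
The first two lemmas are variants of results in \cite{Ara04,Ara06} and \cite[\S3]{Tot13}.

\begin{lemma}\label{lem:mumford}
If $H^i(\cG((m-i)H))=0$ for all $i>q$, then $\rho_q(\cG)\leq m-q-2$.
\end{lemma}

\begin{proof}
Fix $i>q$. The complex \eqref{eq:koszul} resolves $\cG((m+1-i)H)$, and its $j$th term, for $j\geq0$, is a sum of copies of $\cG((m-i-j)H)$. This term has no $H^{i+j}$. So the hypothesis holds for $m+1$, and by induction for all larger integers. Thus $H^i(\cG(kH))=0$ for $i>q$ and $k\geq m-q-1$.
\end{proof}

\begin{lemma}\label{lem:twist}
\leavevmode
\begin{enumerate}
\item If $\cG$ is $m$-regular, then $\rho_q(\cG(L))\leq\rho_q(L)+m+nr$ for all divisors $L$.
\item There is $c_0$ such that $\rho_q(L')\leq\rho_q(L)+u+c_0$ for all divisors $L,L'$ and all $u\in\RR$ for which $L'-L+uH$ is nef.
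\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Mumford's theorem \cite[Theorem~1.8.5]{Laz04} there is an exact sequence
\[
0\to\cG_1\to H^0(\cG(mH))\otimes\cO_Y(-mH)\to\cG\to0,
\]
and it remains exact on global sections after twisting by $(m+r-1)H$. Since $\cO_Y$ is $r$-regular and $r\geq1$, the long exact sequence shows that $\cG_1$ is $(m+r)$-regular. Repeating this step gives a resolution of $\cG$ whose $j$th term is a sum of copies of $\cO_Y(-(m+jr)H)$. Twist it by $L+kH$ with $k>\rho_q(L)+m+nr$. The terms with $j\leq n$ then have no cohomology above degree $q$. As $\dim Y=n$, neither does $\cG(L+kH)$.

(2) By Theorem~\ref{thm:fujita} there is $m_0$ such that all nef line bundles are $m_0$-regular. Apply (1) to $\cG=\cO_Y(L'-L+\lceil u\rceil H)$, and take $c_0=m_0+nr+1$.
\end{proof}

Give $\NR Y$ the norm $\|\xi\|=\min\{u\geq0\mid uH\pm\xi\text{ are nef}\}$. For $q<n$, part (2) gives
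\begin{equation}\label{eq:lipschitz}
|\rho_q(L)-\rho_q(L')|\leq\|L-L'\|+c_0.
\end{equation}
The next lemma reverses part (1): any sheaf with full support controls all others.

\begin{lemma}\label{lem:support}
Let $\cG$ be a coherent sheaf with support $Y$. For every coherent sheaf $\cH$ and every $q\geq0$ there is a constant $c$ such that
\[
\rho_q(\cH(L))\leq\rho_q(\cG(L))+c\quad\text{for all divisors }L.
\]
\end{lemma}

\begin{proof}
We use descending induction on $q$, the case $q\geq n$ being trivial. Call $\cH$ \emph{controlled} if such a constant exists for the given $q$. The controlled sheaves include $\cG$, and are closed under extensions and under twists by multiples of $H$. They are also closed under quotients. Indeed, for $\cK\subseteq\cH$ we have
\[
\rho_q((\cH/\cK)(L))\leq\max\left\{\rho_q(\cH(L)),\,\rho_{q+1}(\cK(L))\right\},
\]
and the inductive hypothesis gives $\rho_{q+1}(\cK(L))\leq\rho_{q+1}(\cG(L))+c\leq\rho_q(\cG(L))+c$ for some $c$.

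We now show that every $\cH$ is controlled, by induction on the dimension of its support. By \cite[Proposition~I.7.4]{Har77}, $\cH$ has a finite filtration whose quotients are twists of sheaves $\cO_Z$, for subvarieties $Z$ of its support. So it suffices to treat $\cO_Z$. By Nakayama's lemma $\cG|_Z$ has positive rank. Its dual on $Z$ is therefore nonzero, and there is a nonzero map $\cG\to\cO_Z(jH)$ for some $j$. The image is controlled because it is a quotient of $\cG$. The cokernel is controlled because its support is a proper closed subset of $Z$. Hence $\cO_Z(jH)$ is controlled.
\end{proof}

\subsection{Multiplying by a Prime}

\begin{proposition}\label{prop:frobenius}
Suppose $\operatorname{char}\KK=\ell>0$ and $q<n$. There is a constant $c$ such that for all divisors $L$
\[
\rho_q(L)-c\;\leq\;\frac{\rho_q(\ell L)}{\ell}\;\leq\;\rho_q(L)+(n+1)(r+1).
\]
\end{proposition}

\begin{proof}
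Let $\phi\colon Y\to Y$ be the absolute Frobenius morphism, and put $\cG=\bigoplus_{j=0}^{\ell-1}\phi_*\cO_Y(jH)$. Since $\phi$ is finite and surjective, $\cG$ is coherent with support $Y$. The projection formula gives
\[
H^i(\cG(L+mH))\cong\bigoplus_{j=0}^{\ell-1}H^i\big(\cO_Y(\ell L+(\ell m+j)H)\big).
\]
Therefore $\rho_q(\cG(L))=\lfloor\rho_q(\ell L)/\ell\rfloor$. The case $L=0$ of the displayed isomorphism shows that $\cG$ is $(r+n)$-regular. The upper bound now follows from Lemma~\ref{lem:twist}(1), and the lower bound from Lemma~\ref{lem:support} with $\cH=\cO_Y$.
\end{proof}

The upper bound depends only on $n$ and $r$. As in \cite{Tot13}, this lets us carry it to characteristic zero.

\begin{proposition}\label{prop:primes}
Suppose $\operatorname{char}\KK=0$ and $q<n$, and put $c_1=n+(n+1)(r+1)$. For each divisor $L$ and all sufficiently large primes $\ell$ we have $\rho_q(\ell L)/\ell\leq\rho_q(L)+c_1$.
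\end{proposition}

\begin{proof}
Put $m=\rho_q(L)+n+1$, so that $H^i(\cO_Y(L+(m-i)H))=0$ for all $i>q$. Spread $(Y,H,L)$ out to a flat projective family over a finitely generated subring $R\subseteq\KK$. After inverting an element of $R$, we may assume the following for every geometric fiber $Y_s$: it is integral of dimension $n$, the divisor $H_s$ is very ample, $\cO_{Y_s}$ is $r$-regular, and the finitely many vanishings above persist. Lemma~\ref{lem:mumford} then gives $\rho_q(L_s)\leq\rho_q(L)+n$.

Every large prime $\ell$ is the characteristic of some such fiber. Semicontinuity gives $\rho_q(\ell L)\leq\rho_q(\ell L_s)$, and Proposition~\ref{prop:frobenius} on $Y_s$ completes the proof.
\end{proof}

\subsection{The Limiting Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
We first show that $\sigma_q(L)\coloneqq\lim_k\rho_q(w_kL)/w_k$ exists for each divisor $L$ and satisfies (3).

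In characteristic $\ell$, Proposition~\ref{prop:frobenius} applied to $\ell^kL$ gives a constant $c$, independent of $L$ and $k\geq0$, with
\[
\left|\frac{\rho_q(\ell^{k+1}L)}{\ell^{k+1}}-\frac{\rho_q(\ell^kL)}{\ell^k}\right|\leq\frac{c}{\ell^k}.
\]
So the limit exists and differs from $\rho_q(L)$ by at most $2c$.

In characteristic zero, let $\sigma_q(L)$ denote the limit superior for the moment. By \eqref{eq:lipschitz} it is finite, and $\sigma_q(jL)=j\sigma_q(L)$ for $j\geq1$. The prime number theorem gives primes $\ell_k$ with $\ell_k/k\to1$. Comparing $kL$ with $\ell_kL$ by \eqref{eq:lipschitz}, and using Proposition~\ref{prop:primes}, we get $\sigma_q(L)\leq\rho_q(L)+c_1$. Applied to $jL$ this reads $\sigma_q(L)\leq(\rho_q(jL)+c_1)/j$. So the limit superior is at most the limit inferior.

In either characteristic $\sigma_q(w_jL)=w_j\sigma_q(L)$, and Lemma~\ref{lem:twist}(2) gives
\begin{equation}\label{eq:monotone}
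\sigma_q(L')\leq\sigma_q(L)+u\quad\text{whenever $L'-L+uH$ is nef.}
\end{equation}
In particular $\sigma_q$ depends only on the numerical class and is $1$-Lipschitz. Setting $\sigma_q(L/w_j)=\sigma_q(L)/w_j$ defines it on a dense subset of $\NR Y$, and we extend by continuity. Since $H$ is ample, \eqref{eq:monotone} extends to real classes by slightly increasing $u$ and passing to the limit. This gives (2).

For (1), let $\xi'=L/w_j$ and $v_k=\lfloor w_k/w_j\rfloor$. For large $k$ the integer $v_k$ is a term of the sequence $(w_i)$. Thus $v_kL/w_k\to\xi'$ and $\rho_q(v_kL)/w_k\to\sigma_q(\xi')$. By \eqref{eq:lipschitz},
\[
\limsup_{k\to\infty}\left|\frac{\rho_q(L_k)}{w_k}-\sigma_q(\xi')\right|\leq\|\xi-\xi'\|.
\]
Now let $\xi'\to\xi$.

For (4), note that $\{\sigma_q<0\}$ is open, and its closure is $\{\sigma_q\leq0\}$ by (2). So it suffices to show that a divisor $L$ satisfies \eqref{eq:qample} if and only if $\sigma_q(L)<0$. If $\sigma_q(L)<0$ then $\rho_q(w_kL)\to-\infty$, and Lemma~\ref{lem:twist}(1) gives \eqref{eq:qample}. Conversely, fix an integer $m<-c_1$ and apply \eqref{eq:qample} to $\bigoplus_{i=1}^n\cO_Y((m-i)H)$. Lemma~\ref{lem:mumford} gives $\rho_q(w_kL)\leq m$ for large $k$, and then $w_k\sigma_q(L)<0$ by (3).
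\end{proof}

\begin{remark}
If $\sigma_0(L)<0$ then $w_kL-H$ is $0$-regular for large $k$, hence globally generated, so $L$ is ample. With Serre vanishing this confirms that $\Omega_0(Y)$ is the nef cone.
\end{remark}

\begin{remark}
In positive characteristic, Theorem~\ref{thm:sigma} gives a single $m$ such that $H^i(\cO_Y(L+mH))=0$ for all $i>q$ and all divisors $L\in\Omega_q(Y)$. The Fujita-type theorems of K\"uronya and Lau \cite{Kur13,Lau19} fix the partially positive divisor and vary a nef one. Here the partially positive divisor itself varies. The same statement in characteristic zero would extend Theorem~\ref{thm:C}(1) to that case, but semicontinuity transfers only the upper bound of Proposition~\ref{prop:frobenius}.
\end{remark}

\section{Higher Seshadri Regions \& Convergence}\label{sec:higher}

Return to Convention~\ref{conv}, and apply \S\ref{sec:thresholds} to $Y$ and $H=\pi^*A+F$. For $0\leq q<n$ put $f_q(\xi)=\sigma_q(\pi^*\xi)$ and
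\[
U_q(t)\coloneqq\{\xi\in\NR X\mid\sigma_q(\pi^*\xi+tF)<0\}.
\]
Since $\pi^*\xi+tF=\pi^*(\xi-tA)+tH$, Theorem~\ref{thm:sigma} gives
\begin{equation}\label{eq:sublevel}
\sesh_q(t)=tA+\{f_q\leq t\},\qquad U_q(t)=tA+\{f_q<t\}.
\end{equation}
Both sets are stable under adding nef classes. Call $t>0$ \emph{ordinary} if $U_q(t)$ is dense in $\sesh_q(t)$ for every $0\leq q<n$.

\begin{lemma}\label{lem:ordinary}
All but countably many $t>0$ are ordinary. In characteristic zero every $t>0$ is ordinary.
\end{lemma}

\begin{proof}
Suppose some point of $\{f_q\leq t\}$ is not in the closure of $\{f_q<t\}$. Then $t$ is the minimum of $f_q$ on some ball with rational center and radius, and there are only countably many such balls. In characteristic zero, $f_q(\lambda\xi)=\lambda f_q(\xi)$ for all rational $\lambda>0$. So $f_q(\xi)\leq t$ implies $f_q(\lambda\xi)<t$ for rational $0<\lambda<1$.
\end{proof}

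\begin{lemma}\label{lem:criterion}
There is $c_2$ such that if $p\geq p_0$ and $\rho_q(\pi^*D+pF)\leq-c_2$, then $D\in\reg^q(\cF_p)$.
\end{lemma}

\begin{proof}
Choose $u$ such that $uH-\pi^*(s\cdot\bC)$ is nef for all $|s|\leq n$, and put $c_2=u+c_0+1$. For such $s$ and for nef $N$, Lemma~\ref{lem:twist}(2) gives $\rho_q(\pi^*(D-s\cdot\bC+N)+pF)<0$. Now apply \eqref{eq:iso}.
\end{proof}

\subsection{The Lower and Upper Closed Limits}
For $q>0$, regularity no longer implies global generation, so the argument of Lemma~\ref{lem:outer} is unavailable. We replace it by descending induction on $q$.

\begin{proposition}\label{prop:limit}
Let $t$ be ordinary and let $p_k$ be positive integers with $p_k/w_k\to t$. For all $0\leq q<n$,
\[
\lim_{k\to\infty}\frac{\reg^q_\RR(\cF_{p_k})}{w_k}=\sesh_q(t).
\]
\end{proposition}

\begin{proof}
Let $\xi\in U_q(t)$, and choose divisors with $D_k/w_k\to\xi$. By Theorem~\ref{thm:sigma}(1) we have $\rho_q(\pi^*D_k+p_kF)\to-\infty$. By Lemma~\ref{lem:criterion}, $D_k\in\reg^q(\cF_{p_k})$ for large $k$. So the lower closed limit contains $U_q(t)$, and hence its closure $\sesh_q(t)$.

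We show by descending induction on $q$ that the upper closed limit lies in $\sesh_q(t)$. Let $\xi$ be a point of it and let $\epsilon>0$. Choose divisors with $D_k/w_k\to\xi+\epsilon A$, and put $L_k=\pi^*D_k+p_kF$. For infinitely many $k$, the class $D_k/w_k$ exceeds a point of $\reg^q_\RR(\cF_{p_k})/w_k$ by an ample class. For these $k$ we have $D_k\in\reg^q(\cF_{p_k})$. By \eqref{eq:iso},
\begin{equation}\label{eq:first}
H^{q+1}(\cO_Y(L_k))=0\quad\text{for infinitely many }k.
\end{equation}
We claim also that
\begin{equation}\label{eq:rest}
H^i\big(\cO_Y(L_k+(q+1-i)H)\big)=0\quad\text{for all $i>q+1$ and $k\gg0$}.
\end{equation}
This is trivial for $q=n-1$. Otherwise $\xi\in\sesh_{q+1}(t)$ by induction, because $\reg^q\subseteq\reg^{q+1}$. As $t$ is ordinary, there is $\xi'\in U_{q+1}(t)$ so close to $\xi$ that $\xi+\epsilon A-\xi'$ is nef. Hence $\xi+\epsilon A\in U_{q+1}(t)$, so $\rho_{q+1}(L_k)\to-\infty$. This proves \eqref{eq:rest}.

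By \eqref{eq:first}, \eqref{eq:rest}, and Lemma~\ref{lem:mumford} with $m=q+1$, we have $\rho_q(L_k)<0$ for infinitely many $k$. Theorem~\ref{thm:sigma}(1) gives $\xi+\epsilon A\in\sesh_q(t)$. Since $\sesh_q(t)$ is closed, it contains $\xi$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:ordinary}, Proposition~\ref{prop:limit} applies with $t=1$ and $p_k=w_k=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (2) follows from Lemma~\ref{lem:ordinary} and Proposition~\ref{prop:limit}, since $w_k/p_k\to1/t$.

For part (1), fix an integer $m\geq c_1+\max\{c_2,n\}$ and put $B=(m+n+a)A$. Let $p\geq p_0$.

Given $\xi\in\sesh_q(p-m)$, choose $D$ as in \eqref{eq:round} and put $D'=D+(m+n)A$. For $0\leq j<n$,
\[
\pi^*D'+(p+j)F\equiv\big(\pi^*\xi+(p-m)F\big)+(m+j)H+\pi^*\big(D-\xi+(n-j)A\big).
\]
The last term is nef, so $\sigma_q$ is at most $-m$ on this divisor. By Theorem~\ref{thm:sigma}(3), $\rho_q$ is at most $-c_2$ on it. Lemma~\ref{lem:criterion} gives $D'\in\reg^q(\cF_{p+j})$ for all $0\leq j<n$. Since $\xi+B-D'$ is nef, the inner bound follows.

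Conversely, suppose $D\in\reg^q(\cF_{p+j})$ for all $0\leq j<n$, and put $L=\pi^*D+pF$. By \eqref{eq:iso},
\[
H^i(\cO_Y(L+jH))\cong H^i(\cF_{p+j}(D+jA))=0\quad\text{for $i>q$ and $0\leq j<n$}.
\]
Taking $j=n-i$, Lemma~\ref{lem:mumford} gives $\rho_q(L)\leq n$, so $\sigma_q(L)\leq m$. Hence $L+mH=\pi^*(D+mA)+(p+m)F$ lies in $\Omega_q(Y)$, that is, $D+mA\in\sesh_q(p+m)$. This set is stable under adding nef classes, which gives the outer bound.
\end{proof}

\begin{remark}\label{rem:Pn}
Let $X=\PP^n$ with $\bC$ the hyperplane class, and let $I\subseteq S=\KK[x_0,\dots,x_n]$ be a nonzero homogeneous ideal. For $i\geq1$ we have $\bigoplus_dH^i(\cI^p(d))=H^{i+1}_\mm(I^p)$. This module equals $H^i_\mm(S/I^p)$ when $i<n$. When $i=n$ it is an extension of $H^{n+1}_\mm(S)$ by $H^n_\mm(S/I^p)$. Thus for $q<n$
\begin{equation}\label{eq:Pn}
\min\reg^q(\cI^p)=\max\Big\{0,\;\max_{i>q}\big(a_i(S/I^p)+i+1\big)\Big\}.
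\end{equation}
Suppose $\dim S/I\geq1$ and take $q=\dim S/I-1$. Top local cohomology is right exact, so $a(S/I^p)\geq a(S/I)$. Theorem~\ref{thm:B} therefore shows that $a(S/I^p)/p$ converges in characteristic zero.
\end{remark}

\section{Example: the Segre threefold in positive characteristic}\label{sec:example}

Let $\operatorname{char}\KK=\ell>0$ and let $w$ be a power of $\ell$. The ideal $I$ of Theorem~\ref{thm:D} defines $Z=\PP^1\times\PP^2\subseteq\PP^5$, whose normal bundle is $T_{\PP^1}\boxtimes T_{\PP^2}$. Let $Q=T_{\PP^2}(-1)$. This is a globally generated bundle of rank two with $Q^\vee\cong Q(-1)$, and
\begin{equation}\label{eq:conormal}
(\cI^j/\cI^{j+1})(d)\cong\cO_{\PP^1}(d-2j)\boxtimes(\Sym^jQ)(d-2j).
\end{equation}
The following lemma is a special case of known results on line bundles on the flag threefold \cite{Gri80,GR22}. We include a short proof.

\begin{lemma}\label{lem:sym}
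Let $j_0\in\{0,w-1,2w-1\}$. If $j\geq j_0$ and $m\geq-j_0-2$, then $H^2(\PP^2,(\Sym^jQ)(m))=0$.
\end{lemma}

\begin{proof}
The bundle $\Sym^jQ$ is a quotient of a sum of copies of $\Sym^{j_0}Q$, and $H^2$ is right exact on $\PP^2$. So we may assume $j=j_0$. The natural map $(\Sym^jQ)^\vee\to(Q^\vee)^{\otimes j}\to\Sym^j(Q^\vee)$ is locally diagonal with entries $\binom ji$ for $0\leq i\leq j$. These are nonzero modulo $\ell$ by Lucas's theorem. Hence $(\Sym^jQ)^\vee\cong(\Sym^jQ)(-j)$, and our group is Serre dual to $H^0((\Sym^jQ)(-j-m-3))$. The Euler sequence presents $\Sym^jQ$ as the cokernel of an injection from a sum of copies of $\cO(-1)$ to a trivial bundle. So its negative twists have no sections, and $-j-m-3<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Frobenius is flat on $S$. Applying it to the Hilbert--Burch resolution of $S/I$ gives
\[
0\to S(-3w)^2\to S(-2w)^3\to S\to S/I^{[w]}\to0,
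\]
where $I^{[w]}$ is generated by the $w$th powers of the minors. Thus $S/I^{[w]}$ is Cohen--Macaulay of dimension $4$ with $a$-invariant $3w-6$. In particular $I^{[w]}$ is $I$-primary. The ideal $IS_I$ has two generators, so $I^{2w-1}\subseteq I^{[w]}$ holds after localizing at $I$, and hence in $S$. For $p\geq2w-1$ we obtain a surjection $H^4_\mm(S/I^p)\to H^4_\mm(S/I^{[w]})$. Therefore $a(S/I^p)\geq3w-6$.

For the reverse inequality let $d\geq3w-5$. We have $H^4_\mm(S/I^p)_d=H^3((\cO_{\PP^5}/\cI^p)(d))$. By \eqref{eq:conormal} and the K\"unneth formula, this group vanishes provided that $H^2((\Sym^jQ)(d-2j))=0$ for all $0\leq j\leq p-1$. Choose
\[
j_0=\begin{cases}0&\text{if }j\leq w-2,\\ w-1&\text{if }w-1\leq j\leq2w-2,\\ 2w-1&\text{if }2w-1\leq j\leq\tfrac52w-2.\end{cases}
\]
These ranges cover all $j\leq p-1$, and in each of them $2j-j_0\leq3w-3$. Hence $d-2j\geq-j_0-2$, and Lemma~\ref{lem:sym} applies. So $a(S/I^p)=3w-6$, and \eqref{eq:Pn} gives $\reg^3_\RR(\cI^p)=[3w-1,\infty)$.

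Finally, if $w\to\infty$ and $p/w\to t\in[2,\frac52]$ within the stated range, then $a(S/I^p)/p\to3/t$. These values fill the interval $[\frac65,\frac32]$.
\end{proof}

\end{document}
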